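\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Inoue surfaces and knotted Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
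We show that the infinite cyclic cover of every Inoue surface of type $S_M$
is a dense open subset of a blowup of $\P^2$ in nine points of a smooth
cubic. The deck transformation extends to a transcendental automorphism of
the complement of the cubic, a simply connected surface with no compact
curves. The inverse of this automorphism contracts the surface onto a
compact set which is not analytic.

Using these automorphisms in place of linear contractions, we construct
compact complex manifolds of every dimension $n\ge 3$ with fundamental group
$\Z$ and the integral homology of $S^1\times S^{2n-1}$, on whose second
homotopy group $\pi_1$ acts with eigenvalues off the unit circle. They are
not homotopy equivalent to any Vaisman manifold. Thus Kodaira's topological
characterization of Hopf surfaces fails in higher dimensions even if one
admits quotients of singular cones and works only up to homotopy.
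\end{abstract}

\tableofcontents

\section{Introduction}

It takes remarkably little to recognize a Hopf surface. By a theorem of
Kodaira \cite{Kodaira}, any compact complex surface with $\pi_1\cong\Z$ and
$b_2=0$ is the quotient of $\C^2\setminus 0$ by a contraction. In higher
dimensions there are more examples, since one may replace $\C^n$ by a cone
with an isolated singularity, as Brieskorn and Van de Ven \cite{BV} did to
put complex structures on products of homotopy spheres. The natural class
containing these is that of locally conformally K\"ahler manifolds with
potential, each of which deforms to a Vaisman manifold \cite{OV}. Kato's
generalization of the Hopf construction \cite{Kato} also has fundamental
group $\Z$, but the exceptional divisors involved contribute to $b_2$.

This leaves the question of what survives of Kodaira's theorem. If a compact
complex $n$-fold has fundamental group $\Z$ and the homology of
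$S^1\times S^{2n-1}$, must it at least have the homotopy type of a Vaisman
manifold? We have not found this question posed in print, nor any example
deciding it. We will see that the answer is no for every $n\ge 3$.

There is a simple invariant to aim at: on a Vaisman manifold with
$\pi_1\cong\Z$, the generator acts on $\pi_2$ with finite order. The standard
source of monodromy of infinite order is Inoue's family of surfaces $S_M$
\cite{Inoue}, which are mapping tori of hyperbolic automorphisms of the
$3$-torus. A few of them have the integral homology of $S^1\times S^3$; these
are among the manifolds underlying the knots of Cappell and Shaneson
\cite{CS}. However, the fundamental group of the torus survives, both here
and in the generalizations of Oeljeklaus and Toma \cite{OT}. To kill it, we
would like to fill in one end of the cyclic cover of the Inoue surface, much
as the origin fills in one end of $\C^2\setminus 0$. The filling should be
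simply connected, the deck transformation should extend to it, and that
extension should fix no class in $H_2$. A Kummer construction meets the first
two requirements, but its eight exceptional curves violate the third.

Our first main result (Theorem \ref{thm:auto}) is that such a filling always
exists, and is quasiprojective. For every Inoue surface $S$ of type $S_M$,
there is a blowup $X$ of $\P^2$ in nine points of a smooth cubic, and a
holomorphic automorphism $f$ of the complement $U$ of the strict transform of
the cubic, such that
\[
 S\cong (U\setminus K)/\langle f\rangle
\]
for a compact set $K$ of measure zero. The surface $U$ has no compact curves,
and $f$ fixes no nonzero class in $H_2(U)$. The second (Theorem
\ref{thm:hopf}) is that the quotient of
$(U\times\C^{n-2})\setminus(K\times 0)$ by the product of $f$ and a dilation
is a compact manifold with $\pi_1\cong\Z$ and the rational homology of a Hopf
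manifold. For suitable $S$ it has the integral homology of one as well.

The proof rests on Arnold's linearization theorem \cite{Arnold}, which
identifies the end of $U$ with that of a flat $\C^*$-bundle. This description
was used by Brunella \cite{Brunella} to construct metrics on $X$, and by
Koike and Uehara \cite{KU} to glue two such surfaces into a K3 surface. For
us the point is that the end can be compactified by an elliptic curve in
infinitely many ways, and that for special parameters two of the resulting
rational surfaces are isomorphic. The closest earlier result is due to Rains
\cite[\S13]{Rains}, who showed by a Riemann--Hilbert correspondence that
surfaces $U$ with parameters related by an action of $\GL_3(\Z)$ are
biholomorphic. We need to know how the maps behave at infinity and on
homology, so we construct them directly. To find the parameters we follow
McMullen's method \cite{McMullen} of building an automorphism from an
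eigenvector of a Weyl group element. One difference is that our eigenvectors
exist only modulo a prime.

The paper is arranged as follows. Section \ref{sec:model} describes the cover
of the Inoue surface and its partial compactification. Section
\ref{sec:periods} constructs rational surfaces with that end, and shows that
they are determined by their periods. In Section \ref{sec:eigen} we produce
the eigenvectors, and in Section \ref{sec:auto} the automorphisms. The
compact manifolds are the subject of Section \ref{sec:hopf}.

\bigskip
{\bf Further directions}

We do not treat Inoue's other families $S^{\pm}$, where the $3$-torus is
replaced by a nilmanifold. There one would expect the cubic to be replaced by
a cycle of rational curves. We also know little about the set $K$; in
particular, we do not know its Hausdorff dimension, or whether $f$ is
hyperbolic on it.

\bigskip
{\bf Notation}

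Homology has integer coefficients, and on a rational surface we identify
$\Pic$, $H^2$ and $H_2$. We write $Q$ for the negative definite $E_8$
lattice, and call $x\in Q$ a root if $x^2=-2$. The $d$-th cyclotomic
polynomial is denoted by $\Phi_d$.

\section{The linear model}\label{sec:model}

Let $\Lambda=\Z^3$, and fix $A\in\SL(\Lambda)$ with one real eigenvalue
$\alpha>1$ and two nonreal eigenvalues $\beta,\bar\beta$, so that
$\alpha|\beta|^2=1$. A rational eigenvalue would have to be $\pm1$, and thus
the characteristic polynomial of $A$ is irreducible. Choose nonzero
homomorphisms $\sigma:\Lambda\to\C$ and $\ell:\Lambda\to\R$ with
\[
 \sigma\circ A=\beta\sigma,\qquad \ell\circ A=\alpha\ell.
\]
Since $\sigma,\bar\sigma,\ell$ are linearly independent, $(\sigma,\ell)$
identifies $\Lambda\otimes\R$ with $\C\times\R$. We may thus form the complex
Lie group $T=\C^2/\Lambda$, where $v\in\Lambda$ translates $(z,w)$ by
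$(\sigma(v),\ell(v))$. For $\eta\in\R$, let $T_\eta$ be the open subset
$\im w>\eta$. The map
\[
 F(z,w)=(\beta z,\alpha w)
\]
descends to an automorphism of $T$ preserving $T_0$, and the Inoue surfaces
of type $S_M$ are by definition the quotients
\[
 S=T_0/\langle F\rangle.
\]
They are compact and contain no curves \cite{Inoue}.

Each $T_\eta$ retracts to a $3$-torus, so has $H_1=\Lambda$ and
$H_2=P:=\wedge^2\Lambda$. On the latter, $F$ acts as $B=\wedge^2A$, whose
eigenvalues are the inverses of those of $A$. The periods of $dz\wedge dw$
are given by the homomorphism
\[
 \omega:P\to\C,\qquad
 \omega(v\wedge v')=\sigma(v)\ell(v')-\sigma(v')\ell(v).
\]
Setting $\lambda=\alpha\beta$, we have $\omega\circ B=\lambda\omega$ and
$|\lambda|^2=\alpha$. By irreducibility, both $\ell$ and $\omega$ are
injective. We write $\fa=\omega(P)$, a $\Z[\lambda]$-submodule of $\C$.

To compactify the end $\im w\to\infty$, we must decide which loop is to bound
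a disc. Fix a primitive vector $m\in\Lambda$, and scale $\ell$ so that
$\ell(m)=1$; then $\ell$ takes values in $\Q(\alpha)$. In the coordinates
\[
 \zeta=z-\sigma(m)w,\qquad u=e^{2\pi i w},
\]
a vector $v$ acts by
$(\zeta,u)\mapsto(\zeta+\omega(v\wedge m),e^{2\pi i\ell(v)}u)$. The group
$\Gamma=\omega(\Lambda\wedge m)$ is a lattice in $\C$, and we see that $T$ is
the complement of the zero section in a unitary flat line bundle $N$ over
$E=\C/\Gamma$. The sets $T_\eta$ are punctured tubular neighborhoods of the
zero section, which we also call $E$, and
$dz\wedge dw=d\zeta\wedge du/2\pi iu$ has a simple pole there. Note that $F$
does not extend across $E$, as $Am\ne m$.

\begin{lem}\label{lem:dioph}
There is a constant $\epsilon>0$ such that for all $k\ge1$, the distance from
$N^k$ to $\sO_E$ in $\Pic^0(E)$ is at least $\epsilon k^{-2}$. In particular,
$N$ is not torsion.
\end{lem}

\begin{proof}
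Identify $\Pic^0(E)$ with the group of unitary characters of $\Gamma$, and
fix $v\in\Lambda\setminus\Z m$. The character of $N^k$ takes the value
$e^{2\pi ik\ell(v)}$ on $\omega(v\wedge m)$. Since $\ell(v)$ is an algebraic
number of degree $3$, the claim follows from Liouville's inequality.
\end{proof}

\begin{lem}\label{lem:rigid}
Every holomorphic function on $T_\eta$ is constant. Moreover, a
biholomorphism $g$ between neighborhoods of $E$ in $N$ which restricts to a
translation of $E$ agrees near $E$ with a translation of $T$.
\end{lem}

\begin{proof}
The coefficient of $u^k$ in the Laurent expansion of a function on $T_\eta$
is a section of $N^{-k}$. It thus vanishes for $k\ne0$, and is constant for
$k=0$.

The forms $d\zeta$ and $dw$ trivialize the sheaf of $1$-forms with
logarithmic poles on $E$, so by the first claim, their pullbacks through $g$
are constant linear combinations of $d\zeta$ and $dw$. Comparing residues and
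restricting to $E$ gives $g^*d\zeta=d\zeta$ and $g^*dw=dw+b\,d\zeta$ for some
$b\in\C$. Since $g$ acts trivially on $H_1(E)=\Lambda/\Z m$, we have
$g_*v-v\in\Z m$ for all $v\in\Lambda$. The periods of $g^*dw-dw$ are
therefore integers, so that $b\Gamma\subset\Z$ and $b=0$. Thus $g$ preserves
the invariant $1$-forms on $T$, and is a translation.
\end{proof}

\section{Periods}\label{sec:periods}

We now consider the rational surfaces which look like $N$ near an
anticanonical curve.

\begin{defn}
A {\em framed surface} is a smooth projective rational surface $X$ with a
smooth anticanonical curve $C$, together with a biholomorphism $j$ from a
neighborhood of $E$ in $N$ to a neighborhood of $C$ in $X$, taking $E$ to
$C$.
\end{defn}

Such a surface has $C^2=0$, and thus $b_2(X)=10$. We write $U=X\setminus C$,
and use $j$ to identify $C$ with $E$. By Lemma \ref{lem:rigid}, the
meromorphic $2$-form $\Omega$ with divisor $-C$ can be normalized so that
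$j^*\Omega=d\zeta\wedge dw=dz\wedge dw$. Integrating it gives a homomorphism
$\per:H_2(U)\to\C$ with $\per\circ j_*=\omega$. We also fix a class
$\delta\in P$ projecting to the fundamental class of $E$, so that
$P=(\Lambda\wedge m)\oplus\Z\delta$.

The following is standard; compare \cite{Looijenga,Sakai,KU}. In it,
$\Pic^0(E)$ is identified with $\C/\Gamma$ by the Abel--Jacobi map, up to a
sign which is fixed once and for all.

\begin{lem}\label{lem:periods}
For any framed surface, $H_i(U)=0$ for $i\ge3$, and there is an exact
sequence
\[
 0\to\Lambda\wedge m\xrightarrow{\ j_*\ }H_2(U)\to C^\perp\to0,
\]
where $C^\perp\subset H_2(X)$, and $j_*\delta$ maps to $[C]$. If
$\gamma\in H_2(U)$ maps to $D$, then $\sO_X(D)|_C$ is the class of
$\per(\gamma)$ in $\C/\Gamma$.
\end{lem}

\begin{proof}
We have $H_i(X,U)\cong H_{i-2}(C)$ and $H_3(X)=0$, and the connecting map
takes a loop in $C$ to the tube over it. The tubes make up $\Lambda\wedge m$,
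so the first claims follow from the long exact sequence of the pair.

The tubes have periods in $\Gamma$, and thus it suffices to check the last
claim for one lift of each $D$. Write $D=D_1-D_2$ with $D_1$, $D_2$ smooth
curves transverse to $C$. They meet $C$ in the same number of points, which
we join in pairs by paths in $C$. Removing small discs around these points
and inserting the tubes over the paths gives a cycle in $U$. The form
$\Omega$ vanishes on $D_1$ and $D_2$, and as the tubes shrink, its integral
over them tends to the sum of the integrals of $d\zeta$ along the paths, up
to a universal sign. This sum is the Abel--Jacobi image of $D|_C$.
\end{proof}

To produce framed surfaces, we use the following theorem of Arnold
\cite{Arnold} (see also \cite{KU}). Suppose $C$ is a smooth elliptic curve in
a complex surface, whose normal bundle has degree $0$ and whose $k$-th power
lies at distance at least $\epsilon k^{-d}$ from $\sO_C$, for fixed
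$\epsilon,d>0$ and all $k\ge 1$. Then the identity map of $C$ extends to a
biholomorphism between a neighborhood of $C$ and a neighborhood of the zero
section of the normal bundle.

\begin{prop}\label{prop:exist}
Let $\rho:Q\to\C$ be a homomorphism such that $\rho(x)\notin\fa$ for every
root $x$. Then there is a framed surface $X_\rho$, a blowup of $\P^2$ in nine
points of a smooth cubic, such that $U$ is simply connected and contains no
compact curve. Moreover, there is an identification $H_2(U)=P\oplus Q$ under
which $j_*$ is the inclusion of $P$, the intersection form is pulled back
from $Q$, and $\per(p,x)=\omega(p)+\rho(x)$.
\end{prop}

\begin{proof}
Let $e_0,\dots,e_9$ be the standard basis of $\Z^{1,9}$, and let
$c=3e_0-e_1-\cdots-e_9$. The span of $c$ and $e_9$ is unimodular, and we
identify its orthogonal complement with $Q$; thus $c^\perp=\Z c\oplus Q$.
Define $r:\Z^{1,9}\to\Pic(E)$ by taking $r(e_9)$ to be the class of the
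origin, $r(c)=N$, and $r(x)=\rho(x)\bmod\Gamma$ for $x\in Q$. Then
$\deg r(D)=D\cdot c$. In particular, $r(e_0)$ embeds $E$ as a plane cubic,
while $r(e_i)$ is the class of a point $p_i$ for $1\le i\le9$. Let $X_\rho$
be obtained by blowing up these points in turn on the strict transform of the
cubic. The final strict transform $C$ is anticanonical, and the restriction
map to $\Pic(C)$ is $r$. Its normal bundle is therefore $N$, so that Lemma
\ref{lem:dioph} and Arnold's theorem give a framing.

The complement of the cubic in $\P^2$ is a Zariski open subset of $U$, and
its fundamental group is cyclic, generated by a meridian. The last
exceptional curve meets $C$ transversely in one point, so the meridian bounds
a disc in $U$. Thus $\pi_1(U)=1$.

Suppose $Z\subset U$ is an irreducible compact curve, of class $kc+x$.
Adjunction gives $x^2=Z^2\ge-2$, so that $x$ is either $0$ or a root. Since
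$\sO(Z)|_C$ is trivial, Lemma \ref{lem:periods} gives
$k\omega(\delta)+\rho(x)\in\Gamma$. Thus $\rho(x)\in\fa$, forcing $x=0$. But
then $N^k$ is trivial, so $k=0$, and a curve in a projective surface cannot
be homologous to zero.

Finally, by Lemma \ref{lem:periods}, each $x\in Q$ has a lift to $H_2(U)$
with period exactly $\rho(x)$. This lift is unique since $\omega$ is
injective, so depends additively on $x$, and gives the required splitting.
\end{proof}

We will also need the corresponding Torelli theorem. For the closed surfaces
this is classical (compare \cite{Looijenga,McMullen}), but we must keep track
of the framing.

\begin{prop}\label{prop:torelli}
Let $X=X_\rho$, and let $(X',C',j')$ be a framed surface such that $U'$
contains no compact curve. Suppose $\phi:H_2(U)\to H_2(U')$ is an isomorphism
preserving the intersection form, with $\phi\circ j_*=j'_*$ and
$\per'\circ\phi=\per$. Then there is an isomorphism $g:(X,C)\to(X',C')$ which
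induces $\phi$, and for which $j'^{-1}gj$ is a translation of $T$ near $E$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:periods}, $\phi$ descends to an isometry
$\psi:C^\perp\to C'^\perp$ taking $C$ to $C'$. The orthogonal complement of
$\psi(Q)$ in $H_2(X')$ is unimodular of rank $2$ and contains the primitive
vector $C'$, so contains a class $e$ with $e\cdot C'=1$. As $C'$ is
anticanonical, $e^2$ is odd, and by adding a multiple of $C'$ we may arrange
that $e^2=-1$. Setting $\psi(e_9)=e$ extends $\psi$ to an isometry
$H_2(X)\to H_2(X')$.

We claim that for $1\le i\le9$, $e_i'=\psi(e_i)$ is the class of a
$-1$-curve. We have $\chi(e_i')=1$, while $K_{X'}-e_i'$ has negative degree
on the nef curve $C'$, and thus $e_i'$ is effective. The only irreducible
curve orthogonal to $C'$ is $C'$ itself, so $e_i'=Z+kC'$ with $Z$ irreducible
and $k\ge0$. Then $Z^2+K_{X'}\cdot Z=-2-2k$, and adjunction gives $k=0$ as
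required. These nine curves are disjoint, and contracting them gives $\P^2$,
with $\psi(e_0)$ the class of a line.

Let $r$, $r'$ be the two restriction maps to $\Pic(E)$. By Lemma
\ref{lem:periods}, $r$ and $r'\psi$ agree on $C^\perp$. Choose a translation
$\tau$ of $E$ with $\tau^*r'(e_9')=r(e_9)$. Since translations act trivially
on $\Pic^0(E)$, we have $\tau^*r'\psi=r$ on all of $H_2(X)$. It follows that
$\tau$ extends to an isomorphism between the two planes which matches the
nine points, and thus lifts to an isomorphism $g:X\to X'$ inducing $\psi$.

By Lemma \ref{lem:rigid}, $j'^{-1}gj$ is a translation, and in particular
$g^*\Omega'=\Omega$. On $H_2(U)$, the difference $g_*-\phi$ thus takes values
in $j'_*(\Lambda\wedge m)$ and is killed by $\per'$. Since $\omega$ is
injective, $g_*=\phi$.
\end{proof}

\section{Eigenvectors}\label{sec:eigen}

An automorphism of $U$ agreeing with $F$ at infinity would multiply $\Omega$
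by $\lambda$. Its action $\kappa$ on $H_2(U)/P=Q$ would therefore satisfy
\begin{equation}\label{eq:eigen}
 \rho(\kappa x)\equiv\lambda\rho(x)\pmod{\fa}\qquad\text{for all }x\in Q.
\end{equation}
Since $\kappa$ has finite order and $|\lambda|>1$, the reduction of $\rho$
modulo $\fa$ must take values in a finite group. We need it to be nonzero on
all $240$ roots, and this is easiest to arrange when $\kappa$ is a Coxeter
element or its negative. Recall that a Coxeter element of $W(E_8)$ has
characteristic polynomial $\Phi_{30}$, so that its negative has
characteristic polynomial $\Phi_{15}$.

\begin{lem}\label{lem:cyclic}
If $\kappa$ is a Coxeter element, then every root generates $Q$ as a module
over $\Z[\kappa]$.
\end{lem}

\begin{proof}
Change the sign of the form, and extend it to a Hermitian form on
$Q\otimes\C$. Let $d_1,\dots,d_8$ be the squared norms of the projections of
the root $x$ to the eigenlines of $\kappa$, so that $\sum_i d_i=2$. Since
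$\Phi_{30}$ is irreducible, the vectors $x,\kappa x,\dots,\kappa^7x$ are
independent. By the Vandermonde formula, their Gram determinant is
\[
 |\operatorname{disc}\Phi_{30}|\prod_i d_i\le\frac{3^45^6}{4^8}<20.
\]
As $Q$ is unimodular, the submodule they span has index at most $4$. If it
were proper, then $\Phi_{30}$ would have a root in a field with at most $4$
elements. But $\Phi_{30}$ takes the value $1$ at $0$ and $\pm1$, while its
roots in characteristic $2$ have order $15$.
\end{proof}

\begin{lem}\label{lem:nonunit}
At least one of the integers $\det\Phi_{15}(B)$, $\det\Phi_{30}(B)$ has
absolute value greater than $1$.
\end{lem}

\begin{proof}
Their product is $\det\Phi_{15}(B^2)$. The eigenvalues of $B^2$ are
$\alpha^{-2},\beta^{-2},\bar\beta^{-2}$, and $\Phi_{15}$ is reciprocal of
degree $8$, so
\[
 |\det\Phi_{15}(B^2)|
 =\alpha^{16}\,|\Phi_{15}(\alpha^{-2})|\,|\Phi_{15}(\beta^2)|^2.
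\]
Now $\alpha$ is a Pisot number, so by Siegel's theorem \cite{Siegel} is at
least the real root of $y^3-y-1$. In particular $\alpha>1.3$, giving
$|\beta^2|=\alpha^{-1}<0.77$ and $\alpha^{-2}<0.6$. For $|y|\le s\le0.77$, we
have
\[
 |\Phi_{15}(y)|=\left|\frac{1+y^5+y^{10}}{1+y+y^2}\right|
 \ge\frac{1-s^5-s^{10}}{1+s+s^2},
\]
and the bound exceeds $0.27$ for $s=0.77$ and $0.46$ for $s=0.6$. The product
is thus greater than $66\cdot0.46\cdot0.27^2>2$ in absolute value.
\end{proof}

\begin{prop}\label{prop:eigen}
There is an isometry $\kappa$ of $Q$ with characteristic polynomial
$\Phi_{15}$ or $\Phi_{30}$, and a homomorphism $\rho:Q\to\C$ satisfying
\eqref{eq:eigen}, such that $\rho(x)\notin\fa$ for every root $x$.
\end{prop}

\begin{proof}
Choose $\Phi\in\{\Phi_{15},\Phi_{30}\}$ with $|\det\Phi(B)|>1$, and let
$\kappa$ be the corresponding Coxeter element or its negative. Put
$R=\Z[y]/(\Phi)$. Then $\Phi(\lambda)^{-1}\fa/\fa\subset\C/\fa$ is a nonzero
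finite $R$-module, with $y$ acting as $\lambda$, so contains a simple
submodule $R/\mathfrak p$. On the other hand, $Q$ is a faithful finitely
generated $R$-module, with $y$ acting as $\kappa$, and thus surjects onto
$R/\mathfrak p$. Composing gives a nonzero homomorphism $Q\to\C/\fa$ which
intertwines $\kappa$ and $\lambda$. Its kernel is a proper submodule, so
contains no root by Lemma \ref{lem:cyclic}. Any lift to a homomorphism
$Q\to\C$ has the required properties.
\end{proof}

\begin{rem}
Both signs are needed. If $\alpha^3=\alpha+1$, then
$\Phi_{30}(\alpha)=\alpha^8$ is a unit, while $\Phi_{15}(\alpha)=\alpha+4$
has norm $61$.
\end{rem}

\section{The automorphism}\label{sec:auto}

It remains to compare the given compactification of $U$ with the one obtained
by twisting the framing by $F$.

\begin{thm}\label{thm:auto}
Let $S=T_0/\langle F\rangle$ be any Inoue surface of type $S_M$. Then there
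is a blowup $X$ of $\P^2$ in nine points of a smooth cubic, with strict
transform $C$, and a holomorphic automorphism $f$ of $U=X\setminus C$, with
the following properties.
\begin{itemize}
\item[(1)] The surface $U$ is simply connected and contains no compact curve.
\item[(2)] There is an open embedding $j:T_0\to U$ with $f\circ j=j\circ F$.
  The complement $K$ of its image is compact, has measure zero, and is not an
  analytic subset. In particular, $(U\setminus K)/\langle f\rangle\cong S$.
\item[(3)] The function $G$ equal to $\im w\circ j^{-1}$ on $U\setminus K$
  and to $0$ on $K$ is continuous and proper, and $G\circ f=\alpha G$.
\item[(4)] There is an exact sequence
  $0\to P\xrightarrow{j_*}H_2(U)\to Q\to0$, in which $f$ acts on $P$ as $B$,
  and on $Q$ as an isometry $\kappa$ with characteristic polynomial
  $\Phi_{15}$ or $\Phi_{30}$.
\end{itemize}
\end{thm}

\begin{proof}
Take $\kappa$ and $\rho$ as in Proposition \ref{prop:eigen}, and let
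$X=X_\rho$, so that (1) holds by Proposition \ref{prop:exist}. By
\eqref{eq:eigen}, there is a homomorphism $b:Q\to P$ with
$\omega(b(x))=\lambda\rho(x)-\rho(\kappa x)$. The automorphism
\[
 \phi(p,x)=(Bp+b(x),\kappa x)
\]
of $H_2(U)=P\oplus Q$ then preserves the intersection form, and satisfies
$\per\circ\phi=\lambda\per$.

For large $\eta$, the map $j'=j\circ F$ identifies $T_\eta$ with the
punctured tubular neighborhood $j(T_{\alpha\eta})$ of $C$. Gluing the disc
bundle $T_\eta\cup E\subset N$ to $U$ along $j'$ thus gives a compact complex
surface $X'=U\cup C'$. It is simply connected since $U$ is. The form
$\Omega'=\lambda^{-1}\Omega$ satisfies $j'^*\Omega'=dz\wedge dw$, so that
$C'$ is anticanonical and the plurigenera of $X'$ vanish. By the
classification of compact complex surfaces \cite{BHPV}, $X'$ is rational, and
is therefore a framed surface with $U'=U$.

We have $\phi\circ j_*=j_*\circ B=j'_*$ and
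$\per'\circ\phi=\lambda^{-1}\per\circ\phi=\per$. Proposition
\ref{prop:torelli} thus gives an isomorphism $X\to X'$, and we let $f$ be its
restriction to $U$. Since $f_*=\phi$, we obtain (4). Moreover, there is
$\tau\in\C^2$ such that $f(j(x))=j(F(x+\tau))$ whenever $\im w$ is large. As
$1-F$ is invertible on $\C^2$, we may replace $j$ by
\[
 x\mapsto j\bigl(x+(1-F)^{-1}F\tau\bigr).
\]
This does not change $j_*$, and we now have $f\circ j=j\circ F$ on $T_\eta$
for some $\eta>0$.

Every point of $T_0$ is eventually carried into $T_\eta$ by $F$. The formula
$j=f^{-k}\circ j\circ F^k$ therefore extends $j$ to an open embedding of
$T_0$, intertwining $F$ and $f$. In particular, $K$ is $f$-invariant and
$G\circ f=\alpha G$. For large $\eta$, the set $\{G\le\eta\}$ is the
complement in $X$ of an open tubular neighborhood of $C$, so is compact, and
similarly $\{G<\eta\}$ is open. Applying $f^{-k}$, the same holds with
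$\alpha^{-k}\eta$ in place of $\eta$. It follows that $K$ is compact and that
$G$ is continuous at the points of $K$, giving (3).

Since $f$ multiplies the volume form $\Omega\wedge\bar\Omega$ by
$|\lambda|^2=\alpha>1$, the invariant compact set $K$ has volume zero.
Finally, if $K$ were analytic, it would be finite by (1). But then
$U\setminus K$ would be simply connected, whereas $\pi_1(T_0)=\Lambda$.
\end{proof}

\begin{rem}
The automorphism $f$ is not algebraic. Otherwise it would extend to a
birational self-map of $X$, which could not contract the irrational curve
$C$, and would thus multiply the residue of $\Omega$ by a root of unity.
\end{rem}

Although we have no formula for $f$, we can count its periodic points.

\begin{cor}
For $k\ge1$, the map $f^k$ has exactly $1+\tr A^k+\tr\kappa^k$ fixed points,
counted with multiplicity.
\end{cor}

\begin{proof}
The fixed locus is analytic and contained in $K$, so is finite. The set
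$\{G\le1\}$ is a compact manifold with boundary onto which $U$ retracts, and
$f^{-k}$ maps it into its interior. We may thus apply the Lefschetz formula
to $f^{-k}$, using $\tr B^{-k}=\tr A^k$ and $\tr\kappa^{-k}=\tr\kappa^k$.
\end{proof}

\section{Knotted Hopf manifolds}\label{sec:hopf}

We can now imitate the Hopf construction, with $(U,K)$ in place of
$(\C^2,0)$. Fix $n\ge3$ and $\mu\in\C$ with $|\mu|>1$, put $k=n-2$, and let
\[
 Y=(U\times\C^k)\setminus(K\times0),\qquad \gamma(x,t)=(f(x),\mu t).
\]
Choose $a>0$ with $|\mu|^a=\alpha$. By Theorem \ref{thm:auto}, the function
$G(x)+\|t\|^a$ is a proper continuous map from $Y$ to $(0,\infty)$, and
$\gamma$ multiplies it by $\alpha$. Thus $\gamma$ acts freely and properly,
and
\[
 M=Y/\langle\gamma\rangle
\]
is a compact complex manifold of dimension $n$. The locus $t=0$ is a copy of
$S$.

\begin{lem}\label{lem:cover}
The manifold $Y$ is simply connected, and its reduced homology is
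concentrated in degrees $2$, $2n-3$ and $2n-1$. We have $H_2(Y)\cong H_2(U)$,
with $\gamma$ acting as $f$. The group $H_{2n-3}(Y)$ is an extension of
$\Lambda$ by $Q$, on which $\gamma$ acts as $A$ and $\kappa$ respectively,
and $H_{2n-1}(Y)\cong\Z$ with trivial action.
\end{lem}

\begin{proof}
Write $V=U\setminus K\cong T_0$, so that $Y$ is the union of the open sets
$U\times(\C^k\setminus0)$ and $V\times\C^k$. The fundamental group of their
intersection is $\Lambda\times\pi_1(\C^k\setminus0)$, and surjects onto that
of each. The first factor dies in the first open set and the second factor in
the second, so $\pi_1(Y)=1$ by van Kampen's theorem.

The reduced homology of $U$ is concentrated in degree $2$, and $H_2(V)=P$
injects into it with quotient $Q$. The only nonzero groups $H_i(U,V)$ are
therefore $H_4(U,V)\cong H_3(V)=\wedge^3\Lambda$ and the extension
\[
 0\to Q\to H_2(U,V)\to H_1(V)=\Lambda\to0.
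\]
Since $(U\times\C^k,Y)=(U,V)\times(\C^k,\C^k\setminus0)$, the K\"unneth
formula gives equivariant isomorphisms
$H_i(U\times\C^k,Y)\cong H_{i-2k}(U,V)$. These groups live in degrees
$2n-2\ge4$ and $2n$, and the claims follow from the long exact sequence of
the pair.
\end{proof}

\begin{thm}\label{thm:hopf}
For every $n\ge3$, every Inoue surface of type $S_M$ embeds in a compact
complex $n$-fold $M$ with the following properties.
\begin{itemize}
\item[(1)] $\pi_1(M)\cong\Z$ and $\pi_2(M)\cong\Z^{11}$. A generator of
  $\pi_1$ acts on $\pi_2$ with characteristic polynomial $\det(y-B)\Phi(y)$,
  where $\Phi$ is $\Phi_{15}$ or $\Phi_{30}$.
\item[(2)] $H_i(M)\cong\Z$ for $i\in\{0,1,2n-1,2n\}$, the groups $H_2(M)$ and
  $H_{2n-3}(M)$ are finite of order $|\det(A-1)|$, and the remaining homology
  groups vanish.
\item[(3)] $M$ is not homotopy equivalent to any compact Vaisman manifold,
  nor to any compact locally conformally K\"ahler manifold with potential.
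\end{itemize}
In particular, if $A$ has characteristic polynomial $y^3-y-1$, then $M$ has
the fundamental group and the integral homology of $S^1\times S^{2n-1}$.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{lem:cover}, Theorem
\ref{thm:auto}(4) and the Hurewicz theorem.

For the second, note that $\Phi_{15}(1)=\Phi_{30}(1)=1$, so that $\kappa-1$
is invertible on $Q$, while $|\det(B-1)|=|\det(A-1)|\ne0$. Thus $\gamma-1$ is
injective on both $H_2(Y)$ and $H_{2n-3}(Y)$, in each case with cokernel of
order $|\det(A-1)|$. It vanishes on $H_0(Y)$ and $H_{2n-1}(Y)$. The claim now
follows from the Wang sequence
\[
 H_i(Y)\xrightarrow{\gamma-1}H_i(Y)\to H_i(M)\to
 H_{i-1}(Y)\xrightarrow{\gamma-1}H_{i-1}(Y).
\]

For the third, a locally conformally K\"ahler manifold with potential is a
deformation of a Vaisman manifold \cite{OV}, so we need only consider the
latter. A Vaisman manifold carries a nonzero parallel $1$-form. If its
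fundamental group is $\Z$, this exhibits it as the mapping torus of an
isometry of a compact simply connected Riemannian manifold. The isometry
group is compact, and thus $\pi_1$ acts with finite order on $\pi_2$, the
second homology of the fiber. On $\pi_2(M)$, however, a generator has the
eigenvalue $\alpha^{-1}$.

Finally, $y^3-y-1$ has one real root, which is greater than $1$, and takes
the value $-1$ at $y=1$.
\end{proof}

\begin{rem}
The homotopy type of $M$ determines $\alpha$, so in each dimension we obtain
infinitely many homotopy types with the rational homology of a Hopf manifold.
The integral homology agrees when the characteristic polynomial of $A$ is
$y^3-dy^2+(d-1)y-1$ with $0\le d\le5$. In those cases, surgery on a circle
generating $\pi_1(M)$ gives a homotopy $2n$-sphere containing a knotted
$(2n-2)$-sphere, whose complement has fundamental group $\Z$ and second
homotopy group $\pi_2(M)$. This is the reason for our title.
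\end{rem}

In dimension three, the Inoue surface also controls the meromorphic
functions.

\begin{prop}
If $n=3$, then every meromorphic function on $M$ is constant.
\end{prop}

\begin{proof}
Since $S$ contains no curves, it is disjoint from every other irreducible
hypersurface of $M$. The pullback to $Y$ of a nonzero meromorphic function
$h$ thus has the form $t^dh_0$ near $t=0$, with $d\in\Z$ and $h_0$
holomorphic and nowhere zero. By Lemma \ref{lem:rigid}, $h_0$ is constant on
$t=0$, and invariance under $\gamma$ then gives $\mu^d=1$, so $d=0$. In other
words, every nonzero meromorphic function restricts to a nonzero constant on
$S$. Subtracting this constant from $h$ gives a function which vanishes on
$S$, and must therefore vanish identically.
\end{proof}

\end{document}
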